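\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\KD}{\mathrm{KD}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\Koh}{\mathfrak{K}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\UP}{\mathsf{UP}}
\newcommand{\shP}{\#\mathsf{P}}
\newcommand{\SpanP}{\mathsf{SpanP}}

\begin{document}

\title[The complexity of Kohnert polynomials]{Nested words and the complexity of \\ Kohnert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 05E05; Secondary 68Q17, 05A19}

\keywords{Kohnert polynomials, Kohnert moves, stylic monoid, rook placements, combinatorial interpretation, SpanP}

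\begin{abstract}
For southwest and for northeast diagrams, a labeling algorithm decides which diagrams can be reached by Kohnert moves. We settle the corresponding problem for arbitrary diagrams by proving that it is $\NP$-complete, as is the problem of deciding whether a monomial occurs in a Kohnert polynomial. More precisely, the coefficients of Kohnert polynomials are $\SpanP$-complete under parsimonious reductions. They therefore lie in $\shP$ if and only if $\UP=\NP$, and otherwise no efficiently recognizable family of tableaux generates all Kohnert polynomials. The proof rests on a description of the Kohnert diagrams of any diagram by chains of subwords. The same description shows that Kohnert polynomials in a bounded number of variables can be computed in polynomial time.
\end{abstract}

\maketitle

%
\section{Introduction}
%
\label{sec:introduction}

Kohnert \cite{Koh91} showed that a Demazure character is the generating polynomial of the diagrams obtained from a left-justified diagram by repeatedly dropping the rightmost cell of a row. Starting from a Rothe diagram, the same moves give a Schubert polynomial \cite{Win99,Ass22}. Assaf and Searles \cite{AS22} allowed any initial diagram $D$ and named the result the \emph{Kohnert polynomial} $\Koh_D$. The definition counts each reachable diagram once, however many sequences of moves lead to it, and it gives no direct way to recognize the diagrams being counted. Is there a test that works for every $D$? Failing that, is there some other family of tableaux that generates $\Koh_D$?

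Assaf \cite{Ass21} pointed out the need for such a test and gave one for \emph{southwest} diagrams, which include both left-justified and Rothe diagrams. Bingham, Castellano, Hadaway, Hodges, Ma, Moon and Salois \cite{BCH25} gave one for \emph{northeast} diagrams. Each test labels the cells of the candidate diagram in a canonical way and checks conditions on the labels. For Schubert polynomials, Adve, Robichaux and Yong \cite{ARY18} showed that one can even decide in polynomial time whether a given monomial occurs. To our knowledge, neither an efficient test nor a hardness result was known for general $D$.

In this paper, we answer both questions negatively, under complexity assumptions that are also necessary. Recognizing the Kohnert diagrams of an arbitrary diagram is $\NP$-complete, and so is deciding whether a monomial occurs in $\Koh_D$ (Corollary~\ref{cor:NP}). These follow from an exact classification: the coefficients of Kohnert polynomials are complete for the counting class $\SpanP$ of K{\"o}bler, Sch{\"o}ning and Tor{\'a}n \cite{KST89} (Theorem~\ref{thm:span}). Following Pak \cite{Pak22} and Ikenmeyer and Pak \cite{IP22}, we take membership in $\shP$ as the broadest meaning of a tableau rule. Then Kohnert polynomials have such a rule if and only if $\UP=\NP$ (Corollary~\ref{cor:sharpP}), even though they are defined by a positive count of diagrams.

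\begin{figure}[ht]
  \begin{center}
    \begin{tabular}{l|l|l}
      initial diagram & recognizing Kohnert diagrams & computing coefficients \\ \hline
      southwest & labeling test \cite{Ass21} & in $\shP$ \\
      northeast & labeling test \cite{BCH25} & in $\shP$ \\
      boundedly many rows & linear time & polynomial time \\
      arbitrary & $\NP$-complete & $\SpanP$-complete
    \end{tabular}
  \end{center}
  \caption{\label{fig:summary}The complexity of Kohnert's rule. The last two rows are proved in this paper.}
\end{figure}

Our method is to separate the columns. We record a sequence of Kohnert moves as a chain of words, one for each column and each a subword of the next, and we let each word act on its own column. On the empty positions of a column this action is Schensted column insertion with the alphabet reversed. The monoid generated by column insertion is the \emph{stylic monoid} of Abram and Reutenauer \cite{AR22}, who showed that it is enumerated by set partitions, and Aird and Ribeiro \cite{AiR22} represented it by tropical matrices of longest decreasing subwords. The lemmas of Sections~\ref{sec:dec} and~\ref{sec:rook} are versions of these facts, together with the Monge property familiar from string comparison \cite{Tis08}. We prove them in the form we need.

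Since the words are nested, a column on the left imposes lower bounds on the decreasing subwords of a word in the middle, and a column on the right imposes upper bounds. The lower bounds are disjunctions, and we use them as clauses. The upper bounds combine with the Monge property to prevent a variable from being both true and false. We also arrange that the weight of the final diagram determines all of it except for the columns that we wish to count. The construction needs many rows, and in Section~\ref{sec:bounded} we show that the problem becomes easy when the number of rows is bounded.

%
\section{Kohnert moves and words}
%
\label{sec:words}

\subsection{Kohnert diagrams}
\label{sec:diagrams}

Write $[m]=\{1,\ldots,m\}$ and $(r,s]=\{r+1,\ldots,s\}$. A \emph{column} is a subset of $[m]$, whose elements are the rows in which it has cells. Rows are numbered from the bottom. A \emph{diagram} with $m$ rows and $n$ columns is a sequence $D=(D_1,\ldots,D_n)$ of columns, listed from left to right. Its \emph{weight} $\wt(D)$ is the vector $a=(a_1,\ldots,a_m)$ in which $a_r$ counts the cells in row $r$, and we write $x^a=x_1^{a_1}\cdots x_m^{a_m}$.

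\begin{definition}[\cite{Koh91,AS22}]
  To make a \emph{Kohnert move} in row $r$, take the rightmost cell of that row and place it in the highest empty position below it in its column. The move is allowed only if such a position exists. The diagrams reachable from $D$ by zero or more moves are its \emph{Kohnert diagrams}, and they form the set $\KD(D)$. The \emph{Kohnert polynomial} of $D$ is
  \begin{equation}
    \Koh_D = \sum_{T\in\KD(D)} x^{\wt(T)}.
  \end{equation}
\end{definition}

For example, let $D=(\{3\},\{2\})$. The left cell cannot leave row $2$ while the right cell is there, so $(\{1\},\{2\})$ is not in $\KD(D)$, and we find
\[ \Koh_D = x_2x_3 + x_2^2 + x_1x_3 + x_1x_2 + x_1^2 . \]

\subsection{Nested words}
\label{sec:nested}

A \emph{word} is a finite sequence of letters from $[m]$. We write $w\preceq w'$, and call $w$ a \emph{subword} of $w'$, if $w$ is obtained from $w'$ by deleting letters.

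\begin{definition}
  Let $C$ be a column and $k\in[m]$. If $k\notin C$, set $C\cdot k=C$. If $k\in C$, obtain $C\cdot k$ by replacing $k$ with the largest element of $[k]\setminus C$; if there is no such element, then $C\cdot k$ is undefined. For a word $w$, define $C\cdot w$ by applying its letters in order from left to right.
\end{definition}

Whenever $C\cdot k$ is defined, it has no cell in row $k$. This lets us replace the requirement that a moving cell be rightmost by a condition on words.

\begin{theorem}
  Let $D$ and $T$ be diagrams with $n$ columns. Then $T\in\KD(D)$ if and only if there are words $w_1\preceq w_2\preceq\cdots\preceq w_n$ such that $D_j\cdot w_j=T_j$ for all $j$.
  \label{thm:nested}
\end{theorem}

\begin{proof}
  Given a sequence of Kohnert moves from $D$ to $T$, let $w_j$ list the starting rows of the moves made in columns $1,\ldots,j$, in order. These words are nested. A move in row $k$ of column $j$ replaces that column $C$ by $C\cdot k$. At that time the columns to its right have no cell in row $k$, so the letter $k$ fixes them. Hence $D_j\cdot w_j=T_j$ for all $j$.

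  Conversely, given the words, fix an embedding of each in the next. Every position of $w_n$ then belongs to $w_j,\ldots,w_n$ and to no earlier word, for some $j$. Read $w_n$ from left to right, and at such a position apply its letter $k$ to columns $n,n-1,\ldots,j$ in turn. When $k$ is applied to a column, row $k$ has just been cleared in all columns to the right. Thus each step either does nothing or is a Kohnert move, and the final diagram is $T$.
\end{proof}

For example, to reach $(\{1\},\{2\})$ from $(\{3\},\{2\})$ we would need $32\preceq w_1\preceq w_2$, whereas any word containing the letter $2$ moves the right cell.

\subsection{Decreasing subwords}
\label{sec:dec}

The action of a word can be computed from the following statistic.

\begin{definition}
  For $0\le r\le s\le m$, let $\dec_w(r,s)$ be the greatest length of a strictly decreasing subword of $w$ with all letters in $(r,s]$. The \emph{defect} of $w$ is
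  \begin{equation}
    \delta_w(r,s) = s-r-\dec_w(r,s).
  \end{equation}
\end{definition}

\begin{lemma}
  The defect has the following properties:
  \begin{enumerate}
  \item if $w\preceq w'$, then $\delta_w(r,s)\ge\delta_{w'}(r,s)$;
  \item if $r'\le r\le s\le s'$, then $\delta_w(r,s')-\delta_w(r,s)\le\delta_w(r',s')-\delta_w(r',s)$.
  \end{enumerate}
  \label{lem:monge}
\end{lemma}

\begin{proof}
  Part (1) is immediate. For (2), let $w=k_1\cdots k_d$. An \emph{$(r,s)$-path} is a sequence of integers $s\ge z_0\ge z_1\ge\cdots\ge z_d\ge r$, and its \emph{score} is
  \[ \#\{t : z_t<k_t\le z_{t-1}\} = \#\{t : k_t\le z_{t-1}\}-\#\{t : k_t\le z_t\}, \]
  where $t$ ranges over $[d]$. The letters counted on the left form a strictly decreasing subword in $(r,s]$. Any such subword is counted by the path that starts at $s$ and drops to $k-1$ at each of its letters $k$. So $\dec_w(r,s)$ is the largest score of an $(r,s)$-path.

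  Take an optimal $(r,s)$-path and an optimal $(r',s')$-path. Their termwise maximum is an $(r,s')$-path, and their termwise minimum is an $(r',s)$-path. The right side of the display shows that the sum of the two scores is unchanged. Therefore
  \[ \dec_w(r,s)+\dec_w(r',s')\le\dec_w(r,s')+\dec_w(r',s), \]
  which is equivalent to (2).
\end{proof}

For a column $C$ and $0\le s\le m$, let $N_C(s)=|C\cap[s]|$.

\begin{lemma}
  Given a column $C$ and a word $w$, set
  \begin{equation}
    \tau(r)=\max_{r\le s\le m}\bigl(N_C(s)-\delta_w(r,s)\bigr).
    \label{e:tau}
  \end{equation}
  Then $C\cdot w$ is defined if and only if $\tau(0)=0$, and in this case $N_{C\cdot w}=\tau$.
  \label{lem:maxplus}
\end{lemma}

\begin{proof}
  For any function $\eta:\{0,\ldots,m\}\to\mathbb{Z}$, put
  \[ (\eta*w)(r)=\min_{r\le s\le m}\bigl(\eta(s)-\dec_w(r,s)\bigr). \]
  Splitting a decreasing subword of a concatenation $ww'$ into its two parts gives
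  \[ \dec_{ww'}(r,s)=\max_{r\le z\le s}\bigl(\dec_w(z,s)+\dec_{w'}(r,z)\bigr), \]
  and so $\eta*(ww')=(\eta*w)*w'$.

  Let $\eta_C(r)=r-N_C(r)$ be the number of empty positions in rows $1,\ldots,r$. Then $\tau(r)=r-(\eta_C*w)(r)$. As $\eta_C$ is weakly increasing, the empty word fixes it, and a single letter $k$ acts by
  \[ (\eta_C*k)(r)=\begin{cases} \min\bigl(\eta_C(r),\,\eta_C(k)-1\bigr) & \text{if } r<k,\\ \eta_C(r) & \text{if } r\ge k.\end{cases} \]
  If $k\notin C$, then $\eta_C(k)-1=\eta_C(k-1)$, so nothing changes. If $k\in C$ and $k'$ is the highest empty row below $k$, then $\eta_C(k)=\eta_C(k')=\eta_C(k'-1)+1$, so $\eta_C$ drops by one exactly for $k'\le r<k$. In both cases $\eta_C*k=\eta_{C\cdot k}$. If $C\cdot k$ is undefined, then $\eta_C(k)=0$ and $(\eta_C*k)(0)=-1$, and later letters cannot increase the value at $0$. The lemma follows by induction on the length of $w$.
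\end{proof}

\subsection{Rook placements}
\label{sec:rook}

We next construct words with prescribed defects. A \emph{rook} is a pair $(k,\ell)$ with $1\le k\le\ell\le m$. We call $k$ its \emph{name} and $\ell$ its \emph{height}. A \emph{rook placement} is a set of rooks with distinct names and distinct heights.

\begin{definition}
  Given a rook placement $R$ and $z\in[m]$, let
  \[ E_z=[z]\setminus\{k : (k,\ell)\in R \text{ for some } \ell\le z\}. \]
  The word $w(R)$ is obtained by writing each $E_z$ in decreasing order and concatenating the results for $z=1,2,\ldots,m$.
\end{definition}

For example, if $m=4$ and $R=\{(1,1),(2,4)\}$, then the sets $E_z$ are $\varnothing$, $\{2\}$, $\{2,3\}$, $\{3,4\}$, and $w(R)=2\,32\,43$.

\begin{lemma}
  For $w=w(R)$, we have $\delta_w(r,s)=\#\{(k,\ell)\in R : r<k \text{ and } \ell\le s\}$.
  \label{lem:rook}
\end{lemma}

\begin{proof}
  We may assume $r<s$. The claim is that $\dec_w(r,s)=|E_s\cap(r,s]|$, and the inequality $\ge$ is clear. We use two observations. First, $E_{z'}\cap[z]\subseteq E_z$ whenever $z\le z'$. Second, $|E_z\cap(r,z]|$ is weakly increasing for $z>r$, because passing from $E_z$ to $E_{z+1}$ adjoins $z+1$ and then removes at most one element.

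  Consider a nonempty strictly decreasing subword in $(r,s]$ whose first letter is taken from $E_z$, and let $z_0=\min(z,s)$. All of its letters are at most $z_0$ and are taken from sets $E_{z'}$ with $z'\ge z_0$. By the first observation they lie in $E_{z_0}\cap(r,z_0]$, and by the second there are at most $|E_s\cap(r,s]|$ of them.
\end{proof}

Say that a set of rooks \emph{fits} in a column $C$ if its rooks can be assigned to distinct cells of $C$ so that each rook of height $\ell$ receives a cell in row $\ell$ or above.

\begin{lemma}
  Let $R$ be a rook placement and $C$ a column. Examine the rooks of $R$ in decreasing order of name, and keep a rook if it fits in $C$ together with those already kept. If $|C|$ rooks are kept, then $C\cdot w(R)$ is defined and is the set of their names.
  \label{lem:greedy}
\end{lemma}

\begin{proof}
  The sets that fit in $C$ are the independent sets of a transversal matroid. Hence, for each $r$, the number $\rho(r)$ of kept rooks with name greater than $r$ is the size of a maximum matching between $C$ and all rooks with name greater than $r$. By the deficiency form of Hall's theorem,
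  \[ |C|-\rho(r)=\max_{C'\subseteq C}\bigl(|C'|-|\Gamma(C')|\bigr), \]
  where $\Gamma(C')$ is the set of such rooks that can be assigned to some cell of $C'$. This set depends only on the top cell of $C'$, so the maximum equals
  \[ \max_{0\le s\le m}\bigl(N_C(s)-\#\{(k,\ell)\in R : r<k,\ \ell\le s\}\bigr). \]
  For $s\le r$ no rook is counted, so the terms with $s<r$ are at most the term with $s=r$. By Lemma~\ref{lem:rook}, we obtain $|C|-\rho(r)=\tau(r)$, with $\tau$ as in \eqref{e:tau} for the word $w(R)$. If $|C|$ rooks are kept, then $\tau(r)$ is the number of kept rooks with name at most $r$. Now apply Lemma~\ref{lem:maxplus}.
\end{proof}

Continuing the example, both rooks fit in $C=\{3,4\}$, and indeed $C\cdot 23243=\{1,2\}$.

%
\section{Clause diagrams}
%
\label{sec:clause}

\subsection{The construction}
\label{sec:construction}

A \emph{clause system} $\Phi$ consists of an integer $q\ge1$ and two lists of subsets of $[q]$, the \emph{positive clauses} $S_1,\ldots,S_u$ and the \emph{negative clauses} $S'_1,\ldots,S'_v$. Call a set $X\subseteq[q]$ \emph{admissible} if it contains none of the sets $S'_j$, and let
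\[ U(X)=\{j\in[u] : S_j\cap X\ne\varnothing\}. \]

We encode $\Phi$ by a diagram with $m=5q+6$ rows. The lowest $2q+4$ rows are, from bottom to top,
\[ b_-,\quad c_-,\quad l_1,\ldots,l_q,\quad b_+,\quad c_+,\quad h_1,\ldots,h_q. \]
Put $L=\{l_1,\ldots,l_q\}$ and $H=\{h_1,\ldots,h_q\}$. Above these come $q$ \emph{blocks} of three rows each. Block $i$ consists of the rows $p_i+1$, $p_i+2$, $p_i+3$, where $p_i=2q+1+3i$. The two top rows are $e_+=m-1$ and $e_-=m$.

For $S\subseteq[q]$, define the columns
\begin{align*}
  P(S) &= \{p_i+1 : i\in S\}\cup\{p_i+2 : i\notin S\}\cup\{e_+\},\\
  Q(S) &= \{b_+\}\cup\{p_i+1 : i\in[q]\}\cup\{p_i+2 : i\in S\}\cup\{p_i+3 : i\notin S\}\cup\{e_+,e_-\},
\end{align*}
and set $P^*=P(\varnothing)\cup\{b_+\}$ and $Q^*=Q(\varnothing)\cup\{b_-\}$. The columns $P(S)$, $P^*$, $Q(S)$, $Q^*$ have $q+1$, $q+2$, $2q+3$, $2q+4$ cells, respectively. Finally, let
\[ G=H\cup\{c_+,b_+\}\cup L. \]

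\begin{definition}
  The \emph{clause diagram} of $\Phi$ is
  \[ D_\Phi=\bigl(P(S_1),\ldots,P(S_u),\ Q(S'_1),\ldots,Q(S'_v),\ P^*,\ Q^*\bigr). \]
  For $U\subseteq[u]$, the \emph{target diagram} $T_U$ also has $u+v+2$ columns. For $j\le u$, its $j$th column is $H\cup\{b_+\}$ if $j\in U$ and $H\cup\{c_+\}$ if $j\notin U$. Its next $v$ columns all equal $G\cup\{b_-\}$. Its last two columns are $H\cup\{c_+,b_+\}$ and $G\cup\{c_-,b_-\}$.
  \label{def:clause}
\end{definition}

For example, Figure~\ref{fig:clause} shows these diagrams for the smallest contradictory system. We will see that $T_\varnothing$ is a Kohnert diagram for this $D_\Phi$ and that $T_{\{1\}}$ is not.

\begin{figure}[ht]
  \begin{displaymath}
    \begin{array}{r|cccc}
      e_-   & \cdot  & \times & \cdot  & \times\\
      e_+   & \times & \times & \times & \times\\
      p_1+3 & \cdot  & \cdot  & \cdot  & \times\\
      p_1+2 & \cdot  & \times & \times & \cdot\\
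      p_1+1 & \times & \times & \cdot  & \times\\
      h_1   & \cdot  & \cdot  & \cdot  & \cdot\\
      c_+   & \cdot  & \cdot  & \cdot  & \cdot\\
      b_+   & \cdot  & \times & \times & \times\\
      l_1   & \cdot  & \cdot  & \cdot  & \cdot\\
      c_-   & \cdot  & \cdot  & \cdot  & \cdot\\
      b_-   & \cdot  & \cdot  & \cdot  & \times
    \end{array}
    \hspace{3em}
    \begin{array}{|cccc}
      \cdot  & \cdot  & \cdot  & \cdot\\
      \cdot  & \cdot  & \cdot  & \cdot\\
      \cdot  & \cdot  & \cdot  & \cdot\\
      \cdot  & \cdot  & \cdot  & \cdot\\
      \cdot  & \cdot  & \cdot  & \cdot\\
      \times & \times & \times & \times\\
      \times & \times & \times & \times\\
      \cdot  & \times & \times & \times\\
      \cdot  & \times & \cdot  & \times\\
      \cdot  & \cdot  & \cdot  & \times\\
      \cdot  & \times & \cdot  & \times
    \end{array}
    \hspace{3em}
    \begin{array}{|cccc}
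      \cdot  & \cdot  & \cdot  & \cdot\\
      \cdot  & \cdot  & \cdot  & \cdot\\
      \cdot  & \cdot  & \cdot  & \cdot\\
      \cdot  & \cdot  & \cdot  & \cdot\\
      \cdot  & \cdot  & \cdot  & \cdot\\
      \times & \times & \times & \times\\
      \cdot  & \times & \times & \times\\
      \times & \times & \times & \times\\
      \cdot  & \times & \cdot  & \times\\
      \cdot  & \cdot  & \cdot  & \times\\
      \cdot  & \times & \cdot  & \times
    \end{array}
  \end{displaymath}
  \caption{\label{fig:clause}The diagrams $D_\Phi$ (left), $T_\varnothing$ (middle) and $T_{\{1\}}$ (right) when $q=u=v=1$ and $S_1=S'_1=\{1\}$.}
\end{figure}

The weight of $T_U$ depends only on $t=|U|$, and we denote it by $a(t)$. No other Kohnert diagrams can have this weight.

\begin{lemma}
  If $0\le t\le u$ and $T\in\KD(D_\Phi)$ has weight $a(t)$, then $T=T_U$ for a unique $U\subseteq[u]$ with $|U|=t$.
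  \label{lem:weight}
\end{lemma}

\begin{proof}
  Kohnert moves preserve the number of cells in each column. Each row in $H$ has $u+v+2$ cells, so every column of $T$ contains $H$. Rows $b_+$ and $c_+$ together have $u+2(v+2)$ cells. Each of the first $u$ columns has only one cell outside $H$, and each of the other $v+2$ columns has at most two cells in these rows. Therefore each of the first $u$ columns contains exactly one of $b_+,c_+$, and all other columns contain both. Let $U$ index those of the first $u$ columns that contain $b_+$. Counting row $b_+$ gives $|U|=t$.

  We have now located all cells in the first $u$ columns and in column $u+v+1$. Each row in $L\cup\{b_-\}$ has $v+1$ cells, so the other $v+1$ columns all contain $L\cup\{b_-\}$. This leaves one cell, which lies in the last column and in row $c_-$.
\end{proof}

\subsection{From assignments to Kohnert diagrams}
\label{sec:complete}

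For $X\subseteq[q]$, let $R_X$ be the rook placement consisting of $(b_-,b_-)$, $(c_-,e_-)$, $(b_+,b_+)$, $(c_+,e_+)$ and, for each $i\in[q]$, the two rooks
\[ \begin{array}{lll}
  (h_i,\,p_i+2), & (l_i,\,p_i+1) & \text{if } i\in X,\\
  (h_i,\,p_i+1), & (l_i,\,p_i+3) & \text{if } i\notin X.
\end{array} \]
We refer to these rooks by their names. Lemma~\ref{lem:greedy} examines them in the order $H$, $c_+$, $b_+$, $L$, $c_-$, $b_-$.

\begin{lemma}
  For $w=w(R_X)$ and $S\subseteq[q]$, we have the following:
  \begin{enumerate}
  \item $P(S)\cdot w$ is $H\cup\{c_+\}$ if $S\cap X=\varnothing$, and is $H\cup\{b_+\}$ otherwise;
  \item $Q(S)\cdot w$ is $G\cup\{c_-\}$ if $S\subseteq X$, and is $G\cup\{b_-\}$ otherwise;
  \item $P^*\cdot w=H\cup\{c_+,b_+\}$ and $Q^*\cdot w=G\cup\{c_-,b_-\}$.
  \end{enumerate}
  In particular, if $X$ is admissible, then $T_{U(X)}\in\KD(D_\Phi)$.
  \label{lem:complete}
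\end{lemma}

\begin{proof}
  We apply Lemma~\ref{lem:greedy} to each column. In $P(S)$, the rook $h_i$ can be assigned to the cell in block $i$ unless $i\in S\cap X$. So if $S\cap X=\varnothing$, then $H\cup\{c_+\}$ fits, with $c_+$ assigned to $e_+$, and these are the first $q+1$ rooks examined.

  Suppose instead that $i\in S\cap X$. The $q-i+2$ rooks $h_i,\ldots,h_q,c_+$ have height at least $p_i+2$, while $P(S)$ has only $q-i+1$ cells in row $p_i+2$ or above. Thus $H\cup\{c_+\}$ does not fit. However, $H\cup\{b_+\}$ does fit: assign $b_+$ to the cell in block $1$, assign $h_j$ to the cell in block $j+1$ for $j<q$, and assign $h_q$ to $e_+$. This proves (1).

  In $Q(S)$, the rooks $h_i,l_i$ can be assigned to the two cells in block $i$ unless $i\in S\setminus X$. So if $S\subseteq X$, then $G\cup\{c_-\}$ fits, with $b_+,c_+,c_-$ assigned to $b_+,e_+,e_-$. These are the first $2q+3$ rooks examined.

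  Suppose instead that $i\in S\setminus X$. The rooks $l_i,c_+,c_-$ and $h_j,l_j$ for $j>i$ are $2(q-i)+3$ rooks of height at least $p_i+3$, while $Q(S)$ has only $2(q-i)+2$ cells in row $p_i+3$ or above. Thus $G\cup\{c_-\}$ does not fit. To fit $G\cup\{b_-\}$, assign $b_-$ to the cell $b_+$, the rook $b_+$ to the cell $p_1+1$, and $c_+$ to $e_-$. For each $j$, assign whichever of $h_j,l_j$ has height $p_j+1$ to the upper cell of block $j$. Assign the other to the lower cell of block $j+1$, or to $e_+$ if $j=q$. This proves (2).

  For (3), use the assignments found above for $P(\varnothing)$ and $Q(\varnothing)$, and assign the rook $b_+$, respectively $b_-$, to the additional cell. The last statement follows from Theorem~\ref{thm:nested} with $w_j=w$ for all $j$.
\end{proof}

For example, in Figure~\ref{fig:clause} the set $X=\varnothing$ is admissible, and so $T_\varnothing\in\KD(D_\Phi)$.

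\subsection{From Kohnert diagrams to assignments}
\label{sec:sound}

For the converse we must allow arbitrary sequences of moves, including those that use a different word in each column.

\begin{lemma}
  If $T_U\in\KD(D_\Phi)$, then $U\subseteq U(X)$ for some admissible set $X$.
  \label{lem:sound}
\end{lemma}

\begin{proof}
  Take words $w_1\preceq\cdots\preceq w_{u+v+2}$ as in Theorem~\ref{thm:nested}, and let $\delta$ be the defect of $w_{u+v+1}$, the word acting on $P^*$. By Lemma~\ref{lem:monge}(1),
  \begin{equation}
    \delta_{w_j}\ge\delta\ge\delta_{w_{u+v+2}} \qquad\text{for all } j\le u+v.
    \label{e:sandwich}
  \end{equation}
  The target of $P^*$ has exactly one cell in rows $1,\ldots,b_+$, and the target of $Q^*$ has one cell in the bottom row $b_-$. Hence Lemma~\ref{lem:maxplus} and \eqref{e:sandwich} give
  \begin{align}
    \delta(b_+,s) &\ge N_{P^*}(s)-1=N_{P(\varnothing)}(s) && \text{for } s\ge b_+, \label{e:plus}\\
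    \delta(b_-,s) &\ge N_{Q^*}(s)-1=N_{Q(\varnothing)}(s) && \text{for } s\ge b_-. \label{e:minus}
  \end{align}
  We record the values
  \[ N_{P(\varnothing)}(p_i+1)=i-1,\qquad N_{P(\varnothing)}(p_i+2)=i,\qquad N_{Q(\varnothing)}(p_i+1)=N_{Q(\varnothing)}(p_i+2)=2i, \]
  and we define
  \[ X=\{i\in[q] : \delta(b_+,p_i+1)\le i-1\}. \]

  Let $j\in U$. The target of $P(S_j)$ has a cell in row $b_+$, so Lemma~\ref{lem:maxplus} and \eqref{e:sandwich} give some $s\ge b_+$ with
  \[ \delta(b_+,s)\le N_{P(S_j)}(s)-1. \]
  By \eqref{e:plus}, this forces $N_{P(S_j)}(s)>N_{P(\varnothing)}(s)$. That happens only when $s=p_i+1$ for some $i\in S_j$, in which case $N_{P(S_j)}(s)=i$. Thus $i\in S_j\cap X$, proving $U\subseteq U(X)$.

  Now let $j\in[v]$. The target of $Q(S'_j)$ has a cell in row $b_-$, so in the same way there is some $s\ge b_-$ with
  \[ \delta(b_-,s)\le N_{Q(S'_j)}(s)-1. \]
  By \eqref{e:minus}, this forces $N_{Q(S'_j)}(s)>N_{Q(\varnothing)}(s)$. That happens only when $s=p_i+2$ for some $i\in S'_j$, in which case $N_{Q(S'_j)}(s)=2i+1$. So $\delta(b_-,p_i+2)\le2i$, whereas $\delta(b_-,p_i+1)\ge2i$ by \eqref{e:minus}. Lemma~\ref{lem:monge}(2) now yields
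  \[ \delta(b_+,p_i+2)-\delta(b_+,p_i+1)\le\delta(b_-,p_i+2)-\delta(b_-,p_i+1)\le0. \]
  Together with \eqref{e:plus}, this gives $\delta(b_+,p_i+1)\ge\delta(b_+,p_i+2)\ge i$. Hence $i\in S'_j\setminus X$. As $j$ was arbitrary, $X$ is admissible.
\end{proof}

For example, in Figure~\ref{fig:clause} the only admissible set is $\varnothing$, and so $T_{\{1\}}\notin\KD(D_\Phi)$.

\begin{theorem}
  Let $0\le t\le u$, and suppose $|U(X)|\le t$ for every admissible $X$. Then the coefficient of $x^{a(t)}$ in $\Koh_{D_\Phi}$ is the number of distinct sets of size $t$ of the form $U(X)$ with $X$ admissible.
  \label{thm:count}
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:weight}, the coefficient counts the sets $U$ of size $t$ for which $T_U\in\KD(D_\Phi)$. Every $U(X)$ of size $t$ with $X$ admissible is counted, by Lemma~\ref{lem:complete}. Conversely, if $U$ is counted, then $U\subseteq U(X)$ for some admissible $X$ by Lemma~\ref{lem:sound}, and the hypothesis forces $U=U(X)$.
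\end{proof}

%
\section{Complexity of Kohnert polynomials}
%
\label{sec:complexity}

\subsection{Counting classes}
\label{sec:classes}

We recall the notions we need and refer to \cite{KST89,Pak22} for background. A function is in $\shP$ if it counts the accepting computations of a nondeterministic polynomial time machine. It is in $\SpanP$ if it counts the \emph{distinct outputs} of the accepting computations of such a machine. The class $\UP$ consists of the languages accepted by such a machine with at most one accepting computation on each input. A \emph{parsimonious reduction} from $F$ to $F'$ is a polynomial time map $\pi$ with $F=F'\circ\pi$.

\begin{theorem}[\cite{KST89}]
  The following statements hold.
  \begin{enumerate}
  \item We have $\shP=\SpanP$ if and only if $\UP=\NP$.
  \item The following problem is $\SpanP$-complete under parsimonious reductions. Given a formula in conjunctive normal form with variables $\xi_1,\ldots,\xi_g$ and an integer $f\le g$, count the truth assignments to $\xi_1,\ldots,\xi_f$ that extend to satisfying assignments.
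  \end{enumerate}
  \label{thm:KST}
\end{theorem}

\subsection{Coefficients are $\SpanP$-complete}
\label{sec:span}

Diagrams are given as $m\times n$ matrices of zeros and ones. Let $K(D,a)$ denote the coefficient of $x^a$ in $\Koh_D$.

\begin{theorem}
  The function $K$ is $\SpanP$-complete under parsimonious reductions.
  \label{thm:span}
\end{theorem}

\begin{proof}
  Each Kohnert move lowers the sum of the row indices of the cells, so any sequence of moves has length at most $m^2n$. Consider the machine that guesses a sequence of moves on $D$ and, if the resulting diagram has weight $a$, accepts and outputs that diagram. It has $K(D,a)$ distinct outputs, so $K\in\SpanP$.

  For hardness, take an instance of Theorem~\ref{thm:KST}(2) with $g\ge1$ variables and $d$ clauses. Let $q=2g$, and identify $[q]$ with the set of literals. Define $\Phi$ as follows. The negative clauses are the $g$ pairs $\{\xi_i,\neg\xi_i\}$. The positive clauses are the $d$ clauses of the formula, regarded as sets of literals, followed by the $2f$ singletons $\{\xi_i\}$ and $\{\neg\xi_i\}$ for $i\le f$. Put $t=d+f$. The pair $(D_\Phi,a(t))$ can be constructed in polynomial time.

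  A set $X$ is admissible precisely when it is the set of true literals of a partial truth assignment. Such a set meets at most $f$ of the singletons, so $|U(X)|\le t$. Equality holds if and only if the partial assignment satisfies every clause and gives a value to each of $\xi_1,\ldots,\xi_f$. In that case $U(X)$ determines these $f$ values and is determined by them. Every completion of such a partial assignment satisfies the formula, and every satisfying assignment is such a partial assignment. By Theorem~\ref{thm:count}, $K(D_\Phi,a(t))$ is therefore the number of assignments to $\xi_1,\ldots,\xi_f$ that extend to satisfying assignments.
\end{proof}

Taking $f=0$ settles the two decision problems.

\begin{corollary}
  Each of the following problems is $\NP$-complete:
  \begin{enumerate}
  \item given $D$ and $T$, decide whether $T\in\KD(D)$;
  \item given $D$ and $a$, decide whether $x^a$ occurs in $\Koh_D$.
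  \end{enumerate}
  The first remains $\NP$-complete when the columns of $T$ are totally ordered by inclusion, and the second remains $\NP$-hard on instances with $K(D,a)\le1$.
  \label{cor:NP}
\end{corollary}

\begin{proof}
  A sequence of moves is a certificate of polynomial size for either problem. When $f=0$ in the reduction above, we have $t=u$, and $K(D_\Phi,a(u))$ is $1$ if the formula is satisfiable and $0$ otherwise. By Lemma~\ref{lem:weight}, the only diagram it can count is $T_{[u]}$, whose columns are totally ordered by inclusion.
\end{proof}

Thus a polynomial time recognition test for all diagrams, by labelings or by any other means, exists if and only if $\cP=\NP$. One might still hope to count some different objects with the same generating polynomial. By a \emph{tableau rule} we mean a set of objects for each $D$, of size polynomial in that of $D$, that can be recognized and weighed in polynomial time and whose generating polynomial is $\Koh_D$. Such a rule exists exactly when $K\in\shP$.

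\begin{corollary}
  Kohnert polynomials have a tableau rule if and only if $\UP=\NP$.
  \label{cor:sharpP}
\end{corollary}

\begin{proof}
  The class $\shP$ is contained in $\SpanP$ and is closed under parsimonious reductions. By Theorem~\ref{thm:span}, we have $K\in\shP$ if and only if $\shP=\SpanP$. Now apply Theorem~\ref{thm:KST}(1).
\end{proof}

The same obstruction applies to a more compact expansion. For $b\in\mathbb{Z}_{\ge0}^m$, the \emph{monomial slide polynomial} $\mathfrak{M}_b$ is the sum of $x^a$ over those $a$ that have the same sequence of nonzero entries as $b$ and satisfy $a_1+\cdots+a_r\ge b_1+\cdots+b_r$ for all $r$. Every Kohnert polynomial is a nonnegative integer combination of these \cite[Theorem~3.7]{AS22}.

\begin{corollary}
  If the coefficient of $\mathfrak{M}_b$ in $\Koh_D$ is a $\shP$ function of $(D,b)$, then $\UP=\NP$.
\end{corollary}

\begin{proof}
  The number $K(D,a)$ is the sum of these coefficients over all $b$ for which $x^a$ occurs in $\mathfrak{M}_b$, a condition that can be checked in polynomial time. So $K$ would lie in $\shP$, and Corollary~\ref{cor:sharpP} applies.
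\end{proof}

%
\section{Diagrams with a bounded number of rows}
%
\label{sec:bounded}

In this section we show that the hardness results require an unbounded number of rows. The reason is that the words in Theorem~\ref{thm:nested} can be shortened to a length that does not depend on the number of columns.

\begin{lemma}
  In Theorem~\ref{thm:nested}, the words may be required to have length at most $m^4$.
  \label{lem:short}
\end{lemma}

\begin{proof}
  Let $w_0$ be the empty word, and regard $w_0\preceq w_1\preceq\cdots\preceq w_n$ as nested sets of positions of $w_n$. We construct nested subwords $w'_j$ of $w_j$, beginning with $w'_0$ empty. For each pair $r<s$ such that $\dec_{w_j}(r,s)>\dec_{w_{j-1}}(r,s)$, choose a longest strictly decreasing subword of $w_j$ in $(r,s]$. Form $w'_j$ by adding all the chosen positions to $w'_{j-1}$. By induction, $\dec_{w'_j}=\dec_{w_j}$ for every $j$, and so $D_j\cdot w'_j=T_j$ by Lemma~\ref{lem:maxplus}. There are at most $m^2$ pairs $r<s$. Each is used at most $m$ times, and each use adds at most $m$ positions.
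\end{proof}

\begin{theorem}
  Fix $m$. For diagrams with $m$ rows and $n$ columns, a finite automaton reading the pairs $(D_1,T_1),\ldots,(D_n,T_n)$ decides whether $T\in\KD(D)$. Moreover, $\Koh_D$ can be computed in time polynomial in $n$.
  \label{thm:bounded}
\end{theorem}

\begin{proof}
  Let $W$ be the finite set of words of length at most $m^4$. Let $\sigma_0$ consist of the empty word, and define
  \[ \sigma_j=\{w\in W : D_j\cdot w=T_j \text{ and } w'\preceq w \text{ for some } w'\in\sigma_{j-1}\}. \]
  This is a deterministic automaton whose states are the subsets of $W$. By Theorem~\ref{thm:nested} and Lemma~\ref{lem:short}, we have $T\in\KD(D)$ if and only if $\sigma_n\ne\varnothing$.

  To compute $\Koh_D$, record for each $j$ the number of sequences $(T_1,\ldots,T_j)$ with each possible weight and each possible state $\sigma_j$. There are at most $2^{|W|}(n+1)^m$ such numbers, each with $O(n)$ digits. They are updated from $j-1$ to $j$ by trying the $2^m$ choices of $T_j$. Summing over the nonempty states $\sigma_n$ gives the coefficients of $\Koh_D$.
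\end{proof}

Clause diagrams use one column for each clause. We leave open whether recognizing Kohnert diagrams remains $\NP$-complete when the number of columns is bounded.

\end{document}
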